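\documentclass{epl}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\title{Validity and Breakdown of the Inverse-Square Size Distribution of Supercritical Random Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\pacs{89.75.Da}{Systems obeying scaling laws}
\pacs{02.50.-r}{Probability theory, stochastic processes, and statistics}

\begin{document}

\maketitle

\begin{abstract}
The sizes $k$ of the subtrees of a supercritical random tree (branching ratio $m>1$) are believed to be distributed as $P(k)\sim k^{-2}$. Under the Kesten--Stigum condition we prove a necessary and sufficient criterion for $k^2P(k)$ to approach an explicit log-periodic amplitude of mean $1/\ln m$. Finite variance is enough, and no weaker moment is. The inverse-square law also survives beyond the Kesten--Stigum condition, and we locate the exact limit of its validity on average. At that limit, for branching probabilities $p_n=A/(n\ln n)^2$, the oscillations disappear and $k^2P(k)\to1/(\ln m+A/m)$.
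\end{abstract}

\section{Introduction}

Taxonomies, routing maps of the Internet and directory systems are all organized as trees. A basic statistic of such a hierarchy is the size $k$ of the subtree rooted at a randomly chosen site, and in all three examples its distribution has been reported to decay with an exponent close to $2$~\cite{Burlando,Caldarelli,Klemm}. Critical branching with finite variance gives the exponent $3/2$ instead~\cite{Harris}. De Los Rios~\cite{DLR} traced the exponent $2$ to supercritical growth: his simulations and scaling arguments indicate $P(k)\sim k^{-2}$ whenever the branching ratio exceeds one. He attributes an analogous result for a fixed branching number to Noest.

Rigorous results cover only a part of this picture. The existence of the limit $P(k)$ belongs to the theory of fringe distributions~\cite{JN,Aldous,HJ}, which expresses it as a mixture over subtree heights. Reed and Hughes~\cite{RH} argued that a branching process observed at a geometric time produces a power law with a log-periodic modulation. Point probabilities of a generation size are known at its typical scale~\cite{DS} and below it~\cite{FW}, and tail probabilities are known above it for heavy-tailed branching~\cite{DKW}. These results do not determine $P(k)$, because at particular values of $k$ the mixture can be dominated by shallow subtrees containing one very prolific site. A similar obstruction arises in the strong renewal theorem, where the exact criterion is due to Caravenna and Doney~\cite{CD}. Their result is the model for the form of ours. We know of no earlier pointwise theorem on $P(k)$ for general branching probabilities.

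In this paper we prove such a theorem, with a necessary and sufficient condition, and we find the optimal moment assumptions. We then show that, contrary to what one might expect, the Kesten--Stigum condition is not the boundary of the inverse-square behavior, and we determine the true boundary.

\section{Light- and Heavy-Tailed Supercritical Trees: Analytical Results}

Every site has, independently, $X$ children, with $\Prob(X=n)=p_n$, generating function $f$, mean $1<m<\infty$ and extinction probability $q$. We assume aperiodicity: the differences between the possible values of $X$ have greatest common divisor $1$. Let $Z_j$ be the size of generation $j$, with $Z_0=1$, and put
\[
S_j=Z_0+\dots+Z_j,\qquad \mu_j=\E S_j=\frac{m^{j+1}-1}{m-1},\qquad c_j=\frac{m^{j+1}}{m-1}.
\]
Grow the tree for $t_{max}$ generations and condition on survival. Since $Z_{t+1}/Z_t\to m$, the fraction of sites in generation $t_{max}-j$ tends to $1/c_j$, and these fractions add up to one. By the law of large numbers, the fraction of sites whose subtree has size $k$ then converges, in probability and in mean, to
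\begin{equation}
P(k)=\sum_{j\ge0}\frac{\Prob(S_j=k)}{c_j}.
\label{P}
\end{equation}
This is the distribution studied in~\cite{DLR}.

Under the Kesten--Stigum condition $\E X\ln X<\infty$, the ratio $Z_j/m^j$ converges in $L^1$ to a variable $W$ of mean one, which has a continuous, strictly positive density $w$ on $(0,\infty)$~\cite{AN,DS,FW}. Then $S_j/\mu_j\to W$ in $L^1$ as well. Define
\begin{equation}
\Psi(x)=\sum_{j\in\mathbb Z}\Big(\frac{x}{c_j}\Big)^2w\Big(\frac{x}{c_j}\Big),\qquad \Psi(mx)=\Psi(x).
\label{Psi}
\end{equation}
We say that the \emph{pointwise law} holds if $\Psi$ is finite and continuous and $k^2P(k)-\Psi(k)\to0$ as $k\to\infty$.

Let $T_{l,n}$ be a sum of $n$ independent copies of $S_l$. The effect of a single prolific site is measured by
\begin{equation}
J_\delta(k)=\sum_{l\ge0:\ \mu_l\le\delta k}\ \ \sum_{n>k/(4\mu_l)}n^2p_n\,
\E\left[\frac{\mathbf 1\{T_{l,n}\le k\}}{1+(k-T_{l,n})/\mu_l}\right].
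\label{J}
\end{equation}

\begin{theorem}\label{t1}
Let $\E X\ln X<\infty$. The pointwise law holds if and only if
\begin{equation}
\lim_{\delta\to0}\limsup_{k\to\infty}J_\delta(k)=0.
\label{crit}
\end{equation}
\end{theorem}

In a wide class the criterion can be read directly from the $p_n$.

\begin{theorem}\label{t2}
Let $\E X\ln X<\infty$ and $I(k)=\sum_{n\le k}n^2p_n/(k+1-n)$.

(a) The pointwise law requires $I(k)\to0$. If $\E X^{3/2}\ln X<\infty$, it is equivalent to $I(k)\to0$. In particular it holds when $\E X^2<\infty$.

(b) The pointwise law holds if $p_n\le\bar p_n$, with $\bar p_n$ non-increasing and $\sum_n\bar p_n\,n\ln n<\infty$. In particular it holds when $p_n$ is eventually non-increasing.

(c) Both moments in (a) are optimal. For every nonnegative $\psi(x)=o(x^2)$ there is a law with $\E[X\ln X+\psi(X)]<\infty$ for which $k^2P(k)$ is unbounded. If $\psi(x)=o(x^{3/2}\ln x)$, this law can be chosen to satisfy $I(k)\to0$ as well.
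\end{theorem}

Unfolding the sum (\ref{Psi}) shows that the Fourier coefficients of $u\mapsto\Psi(e^u)$ are $(m-1)^{i\omega}\,\E W^{1-i\omega}/\ln m$, with $\omega\in(2\pi/\ln m)\mathbb Z$. The mean amplitude is therefore $1/\ln m$. For the geometric law $p_n=m^{-1}(1-1/m)^{n-1}$, $n\ge1$, the variable $W$ is exponential and $\E W^{1-i\omega}=\Gamma(2-i\omega)\neq0$, so $k^2P(k)$ has no limit. At $m=1.5$ the relative oscillation is only about $10^{-8}$, an instance of the near-constancy familiar in branching processes~\cite{BB}.

The next two results go beyond the Kesten--Stigum condition. The first concerns $H(k)=\sum_{r\le k}rP(r)$, whose logarithmic growth is the averaged form of the inverse-square law.

\begin{theorem}\label{t3}
Let $\tau(x)=\ln x\cdot\E[X;X>x]$. Then $\liminf H(k)/\ln k>0$ if and only if $\tau(x)$ stays bounded as $x\to\infty$, and $H(k)/\ln k\to1/\ln m$ if and only if $\tau(x)\to0$. If $\tau(x)\to A\in[0,\infty]$, then $H(k)/\ln k\to1/(\ln m+A/m)$.
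\end{theorem}

\begin{theorem}\label{t4}
Let $p_n=A\,n^{-2}(\ln n)^{-\beta}$ for all large $n$, with $A>0$ and $1<\beta\le2$. Then
\[
\lim_{k\to\infty}\frac{k^2P(k)}{(\ln k)^{\beta-2}}=\kappa:=
\begin{cases}1/(\ln m+A/m),&\beta=2,\\ m(\beta-1)^2/A,&1<\beta<2.\end{cases}
\]
\end{theorem}

For $\beta>2$ the same family obeys the pointwise law, by Theorem~\ref{t2}(b).

\medskip\noindent\emph{Generating functions.}
Below, $C$ and $c$ are positive constants that may depend on the branching law, but not on $j,k,l,n$ or $\delta$. We write $[F]_k$ for the coefficient of $z^k$ in $F$, $\preceq$ for coefficientwise inequality, and $D=z\,d/dz$. The functions $G_j(z)=\E z^{S_j}$ obey $G_0=z$ and $G_j=zf(G_{j-1})$. Put
\[
\Phi_j=DG_j,\quad \hat G_j=\frac{\Phi_j}{\mu_j},\quad Y_j=\frac{zf'(G_{j-1})}{m},\quad Y_{l,j}=\prod_{i=l+1}^jY_i,\quad U_l=\sum_{j\ge l}Y_{l,j}.
\]
Here $\hat G_j$ and $Y_j$ are probability generating functions. Differentiating the recursion gives $\Phi_j=G_j+mY_j\Phi_{j-1}$ and
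\[
D^2G_j=2\Phi_j-G_j+zf''(G_{j-1})\Phi_{j-1}^2+mY_jD^2G_{j-1}.
\]
Iteration yields
\begin{align}
m^{-j}\Phi_j&=\sum_{l\le j}m^{-l}G_lY_{l,j},\label{one}\\
m^{-j}D^2G_j&=\sum_{l\le j}m^{-l}(2\Phi_l-G_l)Y_{l,j}
+\sum_{l<j}\frac{\mu_l^2}{m^{l+1}}\sum_{n\ge2}n(n-1)p_n\,zG_l^{n-2}\hat G_l^2\,Y_{l+1,j}.\label{two}
\end{align}
These are the standard decompositions along one and two marked lines of descent~\cite{LPP,HR}. All their terms have nonnegative coefficients.

We also need a contraction property. Fix $\gamma=m^{-\eta}\in(f'(q),1)$ and let $\theta\in(q,1)$. For $|z|\le1$ we have $|G_{l+1}|\le f(|G_l|)$, and the iterates of $f$ started at $\theta$ decrease to $q$. Hence there is $i_0=i_0(\theta)$ such that
\begin{equation}
|G_l|\le\theta\ \Longrightarrow\ |G_{l+i}|\le\theta\ \ (i\ge0)\quad\text{and}\quad|f'(G_{l+i})|\le\gamma\ \ (i\ge i_0).
\label{contr}
\end{equation}

\medskip\noindent\emph{Local estimates.}
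Until the end of the proof of Theorem~\ref{t2} we assume $\E X\ln X<\infty$. Let $\hat w(x)=xw(x)$ for $x>0$ and $\hat w(x)=0$ otherwise. The first lemma is proved by Fourier inversion, as is the local limit theorem for $Z_j$ in~\cite{DS}.

\begin{lemma}\label{l1}
The function $\hat w$ is continuous and vanishes at infinity. Moreover:

(i) $[\Phi_j]_k\le C$, and $[\Phi_j]_k-\hat w(k/c_j)\to0$ as $\min(j,k)\to\infty$;

(ii) $\mu_j[\hat G_l^2Y_{l+1,j}]_r-\hat w(r/\mu_j)\to0$ as $j-l\to\infty$, uniformly in $l$ and $r$.
\end{lemma}

\noindent\emph{Proof.}
Let $z=e^{it}$ with $0<|t|\le\pi$, and let $l_t$ be the least $l\ge1$ with $\mu_l|t|\ge1$, so that $1\le\mu_{l_t}|t|\le C$. There is $\theta<1$ with $|G_{l_t}|\le\theta$ for all $t$. For small $t$ this follows from $S_l/\mu_l\to W$, because $|\E e^{iuW}|<1$ for $u\ne0$. For the other $t$ it follows from aperiodicity, $|G_1|=|f(z)|<1$, and (\ref{contr}).

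Since $|\Phi_j|\le\mu_j$ and $|\Phi_j|\le1+|f'(G_{j-1})||\Phi_{j-1}|$, property (\ref{contr}) gives
\begin{equation}
|\Phi_j(e^{it})|\le C+C|t|^{-1}(\mu_j|t|)^{-\eta}\qquad(|t|\ge1/\mu_j).
\label{four}
\end{equation}
Thus $\int_{-\pi}^\pi|\Phi_j|\,dt\le C$, which proves the bound in (i). Also $\hat G_j(e^{iu/\mu_j})\to\E We^{iuW}$ locally uniformly, and by (\ref{four}) the limit is integrable. Its inverse Fourier transform is $\hat w$, which is therefore continuous and vanishes at infinity.

Split the inversion integral for $[\Phi_j]_k$ at $|t|=R/\mu_j$ and at $|t|=\epsilon$. The inner part equals $\hat w(k/\mu_j)+O(R^{-\eta})+o(1)$, uniformly in $k$. The middle part is $O(\epsilon+R^{-\eta})$. On the outer part, $G_j$ and $\Phi_j$ converge boundedly as $j\to\infty$, because their recursions are eventually contractions. This part therefore tends to zero by the Riemann--Lebesgue lemma. Letting $\epsilon\to0$ and $R\to\infty$, and using $\mu_j/c_j\to1$, we obtain (i).

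For (ii), note that $zY_{0,j}=m^{-j}\E Z_jz^{S_j}$. After division by $\mu_j$, this law converges weakly to the density $\hat w$. The laws $zY_{0,l+1}$ and $\hat G_l^2$ are tight on the scale $\mu_l$, so $\hat G_l^2Y_{l+1,j}$ has the same weak limit as $j-l\to\infty$. By (\ref{contr}), $|Y_{l+1,j}|\le C(\gamma/m)^{j-\max(l,l_t)}$ for $|t|\ge1/\mu_j$. If $l_t>l$ this is at most $C(\mu_j|t|)^{-1-\eta}$. If $l_t\le l$ we use $\int|\hat G_l|\,dt\le C/\mu_l$. Together these give
\[
\mu_j\int_{R/\mu_j\le|t|\le\pi}|\hat G_l^2Y_{l+1,j}|\,dt\le CR^{-\eta}+C\gamma^{j-l},
\]
and inversion proves (ii). $\square$

\medskip
Let $K_l(r)=\mathbf 1\{r\ge0\}/(\mu_l+r)$, so that the expectation in (\ref{J}) equals $\mu_l\E K_l(k-T_{l,n})$. The second lemma allows us to add or remove a few subtrees.

\begin{lemma}\label{l2}
Fix integers $a,a',B\ge0$. There are an integer $b\ge0$ and constants $C,c$ such that, for all $l$, $k$ and $n\ge\max(a,a')$,
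\[
\E K_l(k-T_{l,n-a})\le C\,\E K_l(k+b-B\mu_l-T_{l,n-a'})+Ce^{-cn}/\mu_l.
\]
\end{lemma}

\noindent\emph{Proof.}
For $l\ge l_0$ take $E=[2\mu_l,3\mu_l]$ and $E'=[0,\mu_l]$. For $l<l_0$ take $E=E'=[0,2\mu_l]$. Since $w>0$, we can choose $l_0$ so that $S_l$ falls in each of these sets with probability at least $c$. Let $v=B+a+a'$. As $K_l\le1/\mu_l$, we may assume that $n$ is large.

Outside an event of probability $Ce^{-cn}$, a fixed positive fraction of the summands of $T_{l,n-a}$ lie in $E$. Then so does a fixed positive fraction of their $v$-element subsets. By exchangeability, at the cost of a constant factor we may restrict the expectation to the event that the first $v$ summands lie in $E$.

Replace these summands by $v+a-a'$ new independent ones, which all lie in $E'$ with probability at least $c$. Call the old and new partial sums $\Sigma$ and $\Sigma'$. If $b$ is large enough to cover the cases $l<l_0$, then $0\le b-B\mu_l+\Sigma-\Sigma'\le C\mu_l$. The claim follows because $K_l(r)\le C'K_l(r')$ whenever $r\le r'\le r+C\mu_l$. $\square$

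\medskip
From now on $\delta\le1/8$, the sums over $l$ run over $\mu_l\le\delta k$, and $x=x_l=k/\mu_l$. Put $g(x)=\E[X\min(1,X/x)]+x^{-1/3}$. Since $g$ decreases and $\mu_{l+1}\ge m\mu_l$,
\begin{equation}
\sum_lg(x_l)\le\varepsilon(\delta):=C\,\E[X\ln(1+\delta X)]+C\delta^{1/3},\qquad \lim_{\delta\to0}\varepsilon(\delta)=0.
\label{eps}
\end{equation}
We also have $\Prob(S_l\ge\mu_l/2)\ge c$ for all $l$. The binomial tail bound then gives a constant $C_1$ such that
\begin{equation}
\Prob(T_{l,n-2}\le2k)\le Ce^{-cn}\qquad(n\ge C_1x).
\label{low}
\end{equation}

\medskip\noindent\emph{Proof of Theorem~\ref{t1}.}
Let $Q_\delta(k)=k^2\sum_{j\ge0:\,c_j\le\delta k}\Prob(S_j=k)/c_j$ be the contribution of shallow subtrees. Let $\Psi_\delta(y)$ be the part of $\Psi(y)$ with $c_j>\delta y$. Since $k^2P(k)=\sum_j(k/c_j)[\Phi_j]_k$, Lemma~\ref{l1}(i) gives, for fixed $\delta$,
\begin{equation}
k^2P(k)=Q_\delta(k)+\Psi_\delta(k)+o(1),\qquad k^2P(k)\le Q_\delta(k)+C/\delta.
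\label{split}
\end{equation}

We first show that the pointwise law is equivalent to
\begin{equation}
\lim_{\delta\to0}\limsup_{k\to\infty}Q_\delta(k)=0.
\label{Q}
\end{equation}
If the law holds, Dini's theorem and periodicity give $\Psi_\delta\to\Psi$ uniformly, and (\ref{Q}) follows from (\ref{split}). Conversely, apply Lemma~\ref{l1}(i) along $k=\lceil m^iy\rceil$, $i\to\infty$, to finitely many terms at a time. This gives $\Psi(y)-\Psi_\delta(y)\le\limsup_kQ_\delta(k)$ for every $y>0$. Under (\ref{Q}) the series (\ref{Psi}) thus converges uniformly on compact sets, and (\ref{split}) gives the pointwise law. It remains to compare $Q_\delta$ with $J_\delta$.

\emph{Necessity of (\ref{crit}).} For an integer $r\ge B\mu_l$, define $j$ by $c_j\le r<c_{j+1}$. By Lemma~\ref{l1}(ii) and the positivity of $w$, we can fix $B$ so large that $j>l$ and
\begin{equation}
[\hat G_l^2Y_{l+1,j}]_r\ge c/r.
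\label{ker}
\end{equation}
Lemma~\ref{l2} with $a=0$ and $a'=2$ gives
\[
J_\delta(k)\le C\sum_l\mu_l\sum_{n\ge2}n^2p_n\,\E\frac{\mathbf 1\{r\ge B\mu_l\}}{r}+C\varepsilon(\delta),\qquad r=k+b-T_{l,n-2}.
\]
Fix $\delta'\in(0,1)$. By (\ref{ker}) and (\ref{two}), the part with $r\le\delta'k$ is at most $CQ_{\delta'}(k+b+1)$. For $k\ge b$, the part with $r>\delta'k$ is at most
\[
\frac C{\delta'}\sum_l\frac1{x_l}\sum_{n\ge2}n^2p_n\Prob(T_{l,n-2}\le2k)\le\frac{C}{\delta'}\sum_lg(x_l),
\]
by (\ref{low}). Therefore
\begin{equation}
J_\delta(k)\le CQ_{\delta'}(k+b+1)+C\varepsilon(\delta)/\delta'.
\label{nec}
\end{equation}
Letting $k\to\infty$, then $\delta\to0$, then $\delta'\to0$, we see that (\ref{Q}) implies (\ref{crit}).

\emph{Sufficiency of (\ref{crit}).} We bound $Q_\delta$ in terms of $M=M(k)=1+\max_{r\le k}r^2P(r)$, and then show that $M$ is bounded. From $m^{j-l}\Phi_lY_{l,j}\preceq\Phi_j$ and Lemma~\ref{l1}(i) we get, for $r\le k$,
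\[
[\hat G_lU_l]_r\le\sum_{j\ge l}m^{-j}[\Phi_j]_r\le C\min\{1/\mu_l,\ rP(r)\}\le CMK_l(r).
\]
If nonnegative numbers satisfy $s_1+\dots+s_i+u=r$, then $s_e+u\ge r/i$ for some $e$. A union bound over $e$ extends the last estimate to
\begin{equation}
[\hat G_l^{\,i}U_l]_r\le Ci^2MK_l(r)\qquad(i\ge1,\ r\le k).
\label{hats}
\end{equation}

Next let $n\le x/3$ and $V_{i,n}=[G_l^n\hat G_l^{\,i}U_l]_k$. The terms of this convolution in which $G_l^n$ supplies $r\le k/2$ add up to at most $Ci^2M/k$, by (\ref{hats}). For $r>k/2$ we use the identity $r[G_l^n]_r=n\mu_l[G_l^{n-1}\hat G_l]_r$, in which $n\mu_l/r\le2/3$. Hence
\[
V_{i,n}\le Ci^2M/k+\tfrac23V_{i+1,n-1},\qquad V_{i,0}\le Ci^2M/k.
\]
Iterating,
\begin{equation}
V_{2,n}\le CM/k\qquad(n\le x/3).
\label{small}
\end{equation}

Now sum (\ref{two}) over the $j$ with $c_j\le\delta k$, and then drop the upper restriction on $j$ while keeping $\mu_l\le\delta k$. This gives
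\begin{equation}
Q_\delta(k)\le C\sum_l\Big([\hat G_lU_l]_k+\mu_l\sum_{n\ge2}n^2p_n\,[zG_l^{n-2}\hat G_l^2U_{l+1}]_k\Big).
\label{upper}
\end{equation}
The first term in the parentheses is at most $CM/k\le CMg(x)$. Let $n_0$ be the least $n\ge1$ with $p_n>0$, and let $a=n_0+1$. Since $zG_l^{n_0-1}\preceq CY_{l+1}$, we have
\begin{equation}
zG_l^{n_0-1}U_{l+1}\preceq CU_l.
\label{borrow}
\end{equation}
For $n\ge a$, the coefficient in (\ref{upper}) is therefore at most $C[G_l^{n-a}\hat G_l^2U_l]_k$. There are three ranges of $n$.

For $a\le n\le x/3$, bound (\ref{small}) gives a total of at most $CMx^{-1}\E[X^2;X\le x]\le CMg(x)$.

For $n\ge a$ with $n>x/3$, bound (\ref{hats}) shows that the coefficient is at most $CM\,\E K_l(k-T_{l,n-a})$. Apply Lemma~\ref{l2} with $a'=B=0$, and let $b$ now denote the corresponding shift. For $k\ge3b$, these terms, summed over $n$ and $l$, are at most $CM[J_\delta(k+b)+\varepsilon(\delta)]$.

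There remains $n=n_0$, in the case $n_0\ge2$. Split one factor $\hat G_l$ at $s=\mu_l\sqrt x$. For smaller $s$ we have $[\hat G_l]_s\le\sqrt x\,[G_l]_s$, which supplies the factor $G_l$ missing from (\ref{borrow}). This part contributes at most $\mu_l\sqrt x\,CM/k=CM/\sqrt x$. For larger $s\le k$ we have $[\hat G_l]_s\le CsP(s)\le CM/(\mu_l\sqrt x)$. Moreover $\sum_{r\le k}[U_{l+1}]_r\le C\ln x$, because a variable with law $Y_i$ contains a copy of $S_{i-1}$ and so exceeds $\mu_{i-1}/2$ with probability at least $c$. The whole term is thus at most $CMx^{-1/2}\ln x\le CMg(x)$.

Collecting the estimates,
\begin{equation}
Q_\delta(k)\le CM(k)\,[\varepsilon(\delta)+J_\delta(k+b)].
\label{suf}
\end{equation}
Under (\ref{crit}) we can fix $\delta$ so that $Q_\delta(k)\le M(k)/2$ for all large $k$. Then (\ref{split}) gives $k^2P(k)\le C/\delta+M(k)/2$, so $M$ is bounded. Now (\ref{suf}) gives (\ref{Q}). $\square$

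\medskip\noindent\emph{Proof of Theorem~\ref{t2}.}
(a) Since $T_{0,n}=n$, the term $l=0$ of (\ref{J}) equals $I(k)+O(\E[X^2;X\le k]/k)=I(k)+o(1)$. Thus $I(k)\to0$ is necessary.

By (\ref{low}), the terms with $n>C_1x$ contribute at most $C\varepsilon(\delta)$ to $J_\delta(k)$. For the others we use
\begin{equation}
\mu_l\E K_l(k-T_{l,n})\le\sum_{0\le i\le x}\frac{\Prob\big(i\mu_l\le k-T_{l,n}<(i+1)\mu_l\big)}{1+i}.
\label{blocks}
\end{equation}
For $l\ge1$ the variables $S_l/\mu_l$ are nonconstant and have a nonconstant limit. Hence each gives probability at most $1-c$ to every interval of length $c$. By the Kolmogorov--Rogozin concentration inequality~\cite{Petrov}, each probability in (\ref{blocks}) is then at most $C/\sqrt n$. Each $n$ lies in boundedly many of the ranges $(x_l/4,C_1x_l]$. The terms $l\ge1$ therefore add up to at most
\[
C\,\E[X^{3/2}\ln X;\,X>1/(4\delta)]+C\varepsilon(\delta),
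\]
which proves the equivalence. If $\E X^2<\infty$, then $I(k)\to0$ by dominated convergence.

(b) The walk $n\mapsto T_{l,n}$ has steps of at least $\mu_l/2$ with probability at least $c$. Its expected number of visits to an interval of length $\mu_l$ is thus at most $C$, and the sum of (\ref{blocks}) over $n$ is at most $C\ln x$. The $l$-th term of (\ref{J}) is then at most $Cx^2\bar p_{\lceil x/4\rceil}\ln x+Cg(x)$. By monotonicity, the sum over $l$ is at most $C\sum_{n\ge c/\delta}\bar p_n\,n\ln n+C\varepsilon(\delta)$, which tends to zero with $\delta$.

(c) For the first claim put $p_{n_i}=i/n_i^2$ on a sufficiently sparse sequence, and divide the remaining mass equally between $1$ and $2$. Then $k^2P(k)\ge k^2p_{k-1}/c_1$ is unbounded.

For the second claim we place many weak peaks so that they all feed the same $k$. Start from $p_1=p_2=1/2$. At stage $i\ge1$ we have a finitely supported law with mean in $[3/2,2)$, and we mark its quantities with primes. For a large integer $k=k_i$ put
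\[
x'_l=k/\mu'_l,\qquad \mathcal N_l=\mathbb Z\cap\big[x'_l-\sqrt{x'_l},\,x'_l\big],\qquad 1\le l\le\tfrac14\log_2k.
\]
Here $k^{3/4}/2\le x'_l\le k$, so for large $k$ these sets are disjoint and lie above the old support. Give each $n\in\bigcup_l\mathcal N_l$ the mass $\Lambda_i/(n\ln k)^2$, and multiply the old masses by $1-\epsilon_i$, where $\epsilon_i$ is the added mass.

For fixed $\Lambda_i$ and $k\to\infty$ we have $\epsilon_i=O(k^{-9/8})$. The new masses contribute $o(1)$ to $\E X$ and to $\E X\ln X$, and $O(1/\ln k)$ to $\sup I$. Their contribution to $\E\psi(X)$ is $O(\max\psi(n)/(n^{3/2}\ln n))=o(1)$, with the maximum taken over $\bigcup_l\mathcal N_l$. We take $k_i>k_{i-1}$ so large that these four contributions are below $2^{-i-2}$ and $\epsilon_i\le2^{-i}/k_i$. The limiting law then has $m<2$, $\E[X\ln X+\psi(X)]<\infty$ and $I(k)\to0$.

Under the primed law, $S_l/\mu'_l$ has variance bounded below and third moment bounded above, uniformly in $l\ge1$. For $n\in\mathcal N_l$ the Berry--Esseen theorem~\cite{Petrov} gives
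\[
\Prob'(0\le k-T_{l,n}\le u\mu'_l)\ge c'u/\sqrt{x'_l}\qquad\big(C'\le u\le\sqrt{x'_l}\big),
\]
with constants depending only on the primed law. The limiting law dominates $1-1/k$ times the primed law. A forest with at most $k$ sites is therefore at least $1/4$ as likely under the former as under the latter. Also $\mu'_l\le\mu_l\le2k^{1/4}$.

Integrating the last display against $(1+u)^{-2}du$, we find that the expectation in (\ref{J}) is at least a constant times $\ln k/\sqrt{x'_l}$. Summing over $n\in\mathcal N_l$ and over $l$ gives $J_{1/8}(k_i)\ge c''\Lambda_i$ for large $k_i$, where $c''>0$ depends only on the primed law. Choose $\Lambda_i=i/c''$ before choosing $k_i$. Then $J_{1/8}$ is unbounded, and by (\ref{nec}) so is $k^2P(k)$. $\square$

\medskip\noindent\emph{Proof of Theorem~\ref{t3}.}
We now drop the Kesten--Stigum condition. Let $\mathcal P(z)=\sum_kP(k)z^k$ and $z=e^{-s}$ with $s\downarrow0$, and put
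\[
L=\log_m(1/s),\qquad h_l=1-G_l,\qquad\rho(h)=1-f'(1-h)/m.
\]
We have $\rho(h)=1-\E(1-h)^{\hat X-1}$, where $\Prob(\hat X=n)=np_n/m$. Cutting $\hat X$ at $h^{-1}(\ln h)^{\pm2}$ shows that, as $h\downarrow0$, $\rho(h)\ln(1/h)$ is bounded exactly when $\tau$ is, and tends to $A/m$ exactly when $\tau\to A$.

By (\ref{one}), $D\mathcal P=\sum_lG_lU_l/c_l$. Since $Y_l(z)$ decreases with $l$, we have $U_0-l\le U_l\le U_0$. As $U_0\to\infty$ and $\sum_l1/c_l=1$,
\begin{equation}
D\mathcal P\sim U_0=\sum_{j\ge0}\lambda_j,\qquad\lambda_j:=Y_{0,j}=z^j\prod_{l<j}\big(1-\rho(h_l)\big).
\label{lam}
\end{equation}
For each $m'\in(1,m)$ there is $h_*>0$ with $1-f(1-h)\ge m'h$ on $[0,h_*]$. Hence $\min(h_*,h_0m'^{\,l})\le h_l\le s\mu_l$. It follows that $\sum_{j>L}\lambda_j=o(L)$ and that
\begin{equation}
\ln(1/h_l)=(L-l)\ln m+o(L)\qquad\text{uniformly for }l\le L.
\label{hl}
\end{equation}

Suppose that $\tau\to A$, and put $\alpha=A/(m\ln m)$. For $j/L\to t\in(0,1)$,
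\begin{equation}
\lambda_j\to\exp\Big(-\alpha\int_0^t\frac{du}{1-u}\Big)=(1-t)^\alpha.
\label{prof}
\end{equation}
Thus $D\mathcal P/L\to1/(1+\alpha)$. Karamata's theorem~\cite{Feller} converts this into the stated limit of $H(k)/\ln k$.

Conversely, $\lambda_j\le(1-\rho(h_0))^j$. If $H(k)\sim\log_mk$, then $U_0\sim L$, which forces $L\rho(h_0)\to0$ and so $\tau\to0$. The same bound gives $U_0\le1/\rho(h_0)$, so $U_0\ge cL$ forces $\tau$ to be bounded. If $\tau$ is bounded, then $\lambda_j\ge c$ for $j\le L/2$, and so $U_0\ge cL$. Finally, $U_0\ge cL$ for small $s$ is equivalent to $\liminf H(k)/\ln k>0$, because $H(1/s)/e\le D\mathcal P(e^{-s})\le H(s^{-2})+o(1)$. $\square$

\medskip\noindent\emph{Proof of Theorem~\ref{t4}.}
We bound $D^3\mathcal P$ in the unit disc, find the asymptotics of $D^2\mathcal P$ on the real axis, and invert.

Let $\ell(h)=\ln(8/|h|)$. The Taylor coefficients of $(1-z)f''(z)$ and of $(1-z)^2f'''(z)$ are $O(n^{-1}(\ln n)^{-\beta-1})$ and sum to zero. Using $|1-z^n|\le\min(2,n|1-z|)$ we get, for $|1-h|\le1$,
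\begin{equation}
|f''(1-h)|\le C|h|^{-1}\ell(h)^{-\beta},\qquad|f'''(1-h)|\le C|h|^{-2}\ell(h)^{-\beta}.
\label{fb}
\end{equation}
Integrating the first bound along segments gives
\begin{equation}
\frac{1-f(1-h)}h=f'(1-h)+O(\ell^{-\beta}),\qquad\frac{f'(1-h)}m=1-\rho(|h|)+O(\ell^{-\beta}).
\label{fc}
\end{equation}
For real $h\downarrow0$ we have $hf''(1-h)\sim A\ell^{-\beta}$ and $\rho(h)\sim A\ell^{1-\beta}/(m(\beta-1))$.

Let $z=e^{-s}$ with $\mathrm{Re}\,s>0$ and $|s|$ small. By the Seneta--Heyde theorem there are increasing constants $\tilde\mu_l$, with $\tilde\mu_{l+1}/\tilde\mu_l\to m$, such that $S_l/\tilde\mu_l$ converges to a finite variable with a positive density on $(0,\infty)$~\cite{AN,DS,FW}. Let $N$ be the first $l$ with $\tilde\mu_l|s|\ge\epsilon_0$, for a small fixed $\epsilon_0$. Then $|G_N|\le\theta<1$. For $l\le N$ we have $|h_l|\le\E\min(2,|s|S_N)$, which is as small as we wish if $\epsilon_0$ is small.

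We have $h_{l+1}=h_0+z(1-f(1-h_l))$, and $h_l/h_0\to\mu_l$ for fixed $l$ as $s\to0$. By induction, $m'\le|h_{l+1}/h_l|\le C$ for all $l<N$, with some $m'>1$. Since $|h_N|\ge1-\theta$, it follows that
\[
\ell(h_l)\asymp d_l:=N-l+1,\qquad N\asymp\ell(s).
\]
Put $\Pi_l=\prod_{i<l}zf'(G_i)=m^l\lambda_l$. By (\ref{fc}),
\[
h_{l+1}/h_l=zf'(G_l)\big(1+O(d_l^{-\beta}+|h_0/h_l|)\big),
\]
and the errors are summable. For $l\le N$ we therefore have
\begin{equation}
|h_l|\asymp|s|\,|\Pi_l|,\qquad|\lambda_l|\le\exp\Big(-c\sum_{i<l}d_i^{1-\beta}\Big),
\label{prod}
\end{equation}
where the second bound also comes from (\ref{fc}).

For $r=1,2,3$ the derivatives obey $D^rG_{l+1}=zf'(G_l)D^rG_l+e_l^{(r)}$. With the derivatives of $f$ evaluated at $G_l$,
\begin{align*}
e_l^{(1)}&=G_{l+1},\qquad e_l^{(2)}=zf''\Phi_l^2+2zf'\Phi_l+G_{l+1},\\
e_l^{(3)}&=zf'''\Phi_l^3+3zf''(\Phi_lD^2G_l+\Phi_l^2)+3zf'(D^2G_l+\Phi_l)+G_{l+1}.
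\end{align*}
Thus $D^rG_l/\Pi_l=z+\sum_{i<l}e_i^{(r)}/\Pi_{i+1}$. For $r=1$ this gives $|\Phi_l|\le C|\Pi_l|$. Then (\ref{fb}) and (\ref{prod}) give, first for $r=2$ and next for $r=3$, the bound $|e_i^{(r)}/\Pi_{i+1}|\le C|s|^{1-r}d_i^{-\beta}$. Hence, for $l\le N$,
\begin{equation}
\frac{|D^rG_l|}{c_l}\le C|s|^{1-r}|\lambda_l|\sum_{i\le l}d_i^{-\beta}\qquad(r=2,3).
\label{dr}
\end{equation}

We sum (\ref{dr}) over $l$, leaving aside the factor $C|s|^{1-r}$. For $l\le N/2$ the terms are at most $C(l+1)N^{-\beta}\exp(-clN^{1-\beta})$. For $N/2<l\le N$ they are at most $C\exp(-cN^{2-\beta})$ if $\beta<2$, and at most $Cd_l^{c-1}N^{-c}$ if $\beta=2$. The sum is thus $O(N^{\beta-2})$. For $l>N$, property (\ref{contr}) and the recursions give $|D^rG_l|\le C|s|^{-r}$. Since $m^{-N}\asymp|s\lambda_N|$, these $l$ contribute $|s|^{1-r}o(N^{\beta-2})$. We conclude that
\begin{equation}
|D^3\mathcal P(e^{-s})|\le C|s|^{-2}\ell(s)^{\beta-2}.
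\label{d3}
\end{equation}
This extends to all $0<\mathrm{Re}\,s\le1$, $|\mathrm{Im}\,s|\le\pi$. Indeed, away from $s=0$ aperiodicity lets us apply (\ref{contr}) from $l=1$, while (\ref{fb}) bounds the derivatives of $G_1$.

Now let $s$ be real, so that $N\sim L$. For $l\le(1-\epsilon)L$, with $\epsilon>0$ fixed, (\ref{fc}) gives $h_{l+1}=h_0+zf'(G_l)(1+O(L^{-\beta}))h_l$. Comparison with the recursion for $\Phi_l$ shows that $h_l\sim s\Phi_l$ uniformly in this range. Also $\Phi_l/\Pi_l=\sum_{i\le l}G_i/\Pi_i\to m/(m-1)$ as $l\to\infty$ and $s\to0$. Inserting these relations in $e_i^{(2)}$ we find, for large $l$ in the range,
\[
\frac{sD^2G_l}{c_l}\sim\lambda_l\sum_{i<l}\frac{A}{m\,\ell(h_i)^\beta}.
\]

Let $\beta=2$. By the bounds after (\ref{dr}), the indices $l>(1-\epsilon)L$ contribute $O(\epsilon^c)$. Using (\ref{hl}) and (\ref{prof}),
\[
sD^2\mathcal P\to\frac{\alpha}{\ln m}\int_0^1t(1-t)^{\alpha-1}dt=\frac1{(1+\alpha)\ln m}=\kappa.
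\]
Let $\beta<2$. The same bounds show that only $l=O(L^{\beta-1})$ matters. There $\ell(h_l)\sim\ell(s)$ and $\lambda_l\sim e^{-l\rho(s)}$, so
\[
sD^2\mathcal P\sim\frac{A}{m\,\ell(s)^\beta\rho(s)^2}\sim\kappa\,\ell(s)^{\beta-2}.
\]

In both cases $F_k(\zeta)=D^2\mathcal P(e^{-\zeta/k})/(k(\ln k)^{\beta-2})$ tends to $\kappa/\zeta$ for real $\zeta>0$. The $F_k$ are locally bounded on $\mathrm{Re}\,\zeta>0$, because $P(k)\ge0$. By Vitali's theorem, $F_k'(\zeta)\to-\kappa/\zeta^2$ in that half-plane. By (\ref{d3}), $|F_k'(1+iu)|\le C|1+iu|^{-3/2}$ for $|u|\le\pi k$. Cauchy's formula and dominated convergence finally give
\[
\frac{k^2P(k)}{(\ln k)^{\beta-2}}=-\frac1{2\pi}\int_{-\pi k}^{\pi k}F_k'(1+iu)\,e^{1+iu}du\ \to\ \frac\kappa{2\pi}\int_{-\infty}^\infty\frac{e^{1+iu}}{(1+iu)^2}\,du=\kappa.\qquad\square
\]

\section{Conclusions}

We have turned the inverse-square law of~\cite{DLR} into a theorem, with its amplitude and its range of validity. Under the Kesten--Stigum condition, $k^2P(k)$ follows the log-periodic function (\ref{Psi}) exactly when the criterion (\ref{crit}) holds. On average, the law persists exactly as long as $\E[X;X>x]=O(1/\ln x)$. For $p_n=A/(n\ln n)^2$, which lies on this boundary, it is a pure power law with a reduced amplitude.

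For hierarchies modeled by independent branching, the results have two practical consequences. Scale-free branching probabilities $p_n\asymp n^{-\nu}$ leave the exponent $2$ intact for every $\nu>2$, even when the variance is infinite. In all these cases the mean of $k^2P(k)$ over a logarithmic period tends to $1/\ln m$, so the amplitude measures the growth rate of the tree.

Some questions remain. We have not treated periodic branching laws, for which $P(k)$ also depends on the residue class of $k$. Without the Kesten--Stigum condition our pointwise result covers only the family of Theorem~\ref{t4}. We also do not know whether $\Psi$ is nonconstant for every law of finite variance.

\end{document}
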